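\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\E{\mathbb{E}}

\begin{document}

\title{Upper Bounds for Queues Fed by Poisson Processes with\\ Arbitrarily Changing Arrival Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The two standard approximations for a queue with a time-varying arrival rate evaluate a steady-state formula either at the current rate (the pointwise stationary approximation) or at the current mean of the infinite-server queue (the modified offered load approximation). We prove that both are upper bounds, however fast or slowly the rate changes. In the $M_t/M/s$ and $M_t/G/1$ queues, the first bounds the expected number of customers who wait longer than $x$, for every $x$. This proves the bound on the probability of delay that Green and Kolesar observed numerically in 1991, and strengthens Rolski's bound from means to distributions. In many-server queues with exponential service, the second bounds the time average of every increasing convex cost. Moreover, the whole queue length path lies below that of a stationary queue whose load exceeds the peak offered load. The cost of ignoring rapid fluctuations in steady state is therefore at most an explicit multiple of the variance of the offered load.
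\end{abstract}

\section{Introduction}

Demand for most services varies with the hour and the season, while the formulas used to plan those services assume a constant arrival rate. Two kinds of limit theorem connect the formulas to practice. When the rate moves slowly, the system stays near the steady state belonging to the current rate. Averaging steady-state formulas over time then gives the \emph{pointwise stationary approximation} (PSA); see \cite{whitt91} and \cite{mw98}. When the rate moves rapidly, \cite*{zhg} show that the system behaves as if it were fed at the long-run average rate. Neither limit gives the size or the sign of the error in a particular system. Between the two extremes, the usual tool is the \emph{modified offered load} (MOL) approximation, which evaluates steady-state formulas at the mean of the corresponding infinite-server queue; see \cite{jagerman} and \cite*{jmmw}.

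The known inequalities concern convex costs. Following \cite{ross}, \cite{rolski81,rolski86} proved that the mean workload of a single-server queue lies between its value at the average rate and its PSA. Related comparisons, including some for several exponential servers, are due to \cite*{ccp}, \cite{ms93} and \cite{br98}; see \cite{leskela} for a survey. They rely on supermodularity, which tail probabilities lack. Service targets, however, are usually stated as tail probabilities. \cite{gk} and \cite*{gks} found numerically that the PSA also overestimates the probability of delay in the $M_t/M/s$ queue, and we know of no proof. For general service times, a bound cannot be reached by interpolating between the two limits, since \cite{shmalo} has shown that congestion need not be monotone in the speed of the fluctuations. As for the MOL approximation, \cite{mw94} analyze its error in the Erlang loss model, but we know of no general inequality for delay models.

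This paper proves that both approximations err on the safe side. For the $M_t/M/s$ queue with unit service rate and \emph{any} bounded arrival rate function $\lambda$, we show that the expected number of customers who arrive in $[0,T]$ and wait longer than $x$ is at most
\[
\int_0^T\lambda(t)\,C(\lambda(t))\,e^{-(s-\lambda(t))x}\,dt ,
\]
where $C$ is Erlang's delay formula. The analogous bound holds for one server and every service time distribution. With exponential service, we also show that the arrival rate may be replaced by the offered load, both in peak bounds and in time averages of convex costs. All of the bounds come from studying one additional customer. We do not need the harm done by that customer to increase with the arrival rate, as supermodularity would require. We need only that, among rates below a ceiling, the harm is at most what it would be in steady state at the ceiling.

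To see the gain from using the offered load, consider a ward with $30$ beds, exponential stays with mean five days, and an average load of $25$. Suppose that the arrival rate swings sinusoidally each day between zero and twice its average. The peak rate corresponds to a load of $50$, so the PSA of the mean delay is infinite. The offered load never exceeds $25+25/\sqrt{1+100\pi^2}<25.8$. By our results, the ward is at all times no more congested than a stationary $M/M/30$ queue with load $25.8$.

Section 2 proves the bound for many servers (Theorem 1), and Section 3 treats general service times (Theorem 2). Section 4 proves the two offered load bounds (Theorems 3 and 4) and applies them to rapidly changing rates. We prove upper bounds only, and we do not treat several servers with non-exponential service.

\section{A Bound on the Delay Distribution with Many Servers}

Throughout, the mean service time is one and customers are served in order of arrival. Until further notice the arrival rate is deterministic.

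\begin{assumption}
The system is empty at time $0$. Arrivals form a Poisson process $N$ whose rate $\lambda$ is measurable, bounded, and zero outside $[0,T]$, where $T<\infty$.
\end{assumption}

Let $f$ be a measurable function of a finite set of arrival times, and suppose that $0\le f\le cn$ on sets of $n$ points, for some constant $c$. In our applications, $f$ is the conditional expectation of a cost given the arrival times. Put
\[
J(\lambda)=\E f(N),\qquad G_\lambda(t)=\E[f(N\cup\{t\})-f(N)] ,
\]
so that $G_\lambda(t)$ is the cost of one additional arrival at time $t$. Part (a) of the next lemma is the standard perturbation formula for Poisson processes; see \cite{last}. Part (b) is the truncation argument behind the rearrangement inequality of \cite{lorentz}, stated under the only hypothesis that it uses.

\begin{lemma}\label{lem}
(a) If $\lambda_0,\lambda_1$ are rates as in Assumption 1 and $\lambda_\theta=(1-\theta)\lambda_0+\theta\lambda_1$, then
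\[
J(\lambda_1)-J(\lambda_0)=\int_0^1\!\!\int_0^T(\lambda_1(t)-\lambda_0(t))\,G_{\lambda_\theta}(t)\,dt\,d\theta .
\]
(b) Let $H$ be continuously differentiable on $[0,\infty)$ with $H(0)=0$. Suppose that, for each $k>0$, we have $G_\lambda(t)\le H'(k)$ for all $t\le T$ and all rates $\lambda\le k$. Then every rate satisfies
\[
J(\lambda)\le\int_0^T H(\lambda(t))\,dt .
\]
\end{lemma}

\begin{proof}
We have
\[
J(\lambda_\theta)=e^{-\int\lambda_\theta}\sum_{n\ge0}\frac1{n!}\int_{[0,T]^n}f(\{t_1,\ldots,t_n\})\prod_{i=1}^n\lambda_\theta(t_i)\,dt_1\cdots dt_n .
\]
The bound on $f$ permits termwise differentiation in $\theta$, which gives (a).

For (b), fix $\delta>0$ and let $k_i=i\delta$. Every convex combination of $\lambda\wedge k_{i-1}$ and $\lambda\wedge k_i$ is at most $k_i$, so (a) gives
\[
J(\lambda\wedge k_i)-J(\lambda\wedge k_{i-1})\le H'(k_i)\int_0^T\big(\lambda(t)\wedge k_i-\lambda(t)\wedge k_{i-1}\big)\,dt .
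\]
Sum over $i\ge1$, use $J(0)=0$, and let $\delta\downarrow0$.
\end{proof}

Now let $Q(t)$ be the number of customers in the $M_t/M/s$ queue, and let $V(t)$ be the time that a customer arriving at $t$ would wait before starting service. Write Erlang's delay formula as
\[
C(a)=\frac{a^s}{(s-1)!\,D(a)},\qquad\text{where}\qquad D(a)=\sum_{i=0}^{s-1}(s-i)\frac{a^i}{i!}.
\]
For $a<s$, this is the steady-state probability of delay at arrival rate $a$. Since $D>0$, the formula makes sense for all $a\ge0$, and we use it unchanged when $a\ge s$.

\begin{theorem}\label{thm:mms}
Under Assumption 1, for every integer $n\ge s$ and every $x\ge0$,
\begin{align}
\int_0^\infty P(Q(t)\ge n)\,dt&\le\int_0^T C(\lambda(t))\Big(\frac{\lambda(t)}s\Big)^{n-s}dt,\label{eq:time}\\
\int_0^T\lambda(t)P(V(t)>x)\,dt&\le\int_0^T\lambda(t)\,C(\lambda(t))\,e^{-(s-\lambda(t))x}\,dt .\label{eq:cust}
\end{align}
\end{theorem}

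\begin{proof}
Let $\mu_j=j\wedge s$. For $a\ge0$ and $j\ge0$, define
\[
\pi_j(a)=\frac{s-a}{D(a)}\cdot\frac{a^j}{\mu_1\cdots\mu_j},\qquad U_j(a)=1-\sum_{i=0}^j\pi_i(a),
\]
and put $U_{-1}=1$. For $a<s$, $\pi(a)$ is the stationary distribution at arrival rate $a$. Summing the balance equations $a\pi_i=\mu_{i+1}\pi_{i+1}$ over $i>j$ then gives
\begin{equation}\label{eq:bal}
aU_j(a)=\mu_{j+1}U_{j+1}(a)+\sum_{j<i<s}U_i(a),\qquad j\ge-1 .
\end{equation}
Also, $U_{n-1}(a)=C(a)(a/s)^{n-s}$ for $n\ge s$. These are identities between rational functions with no poles on $[0,\infty)$, so they hold for all $a\ge0$.

Fix $k>0$ and suppose that $\lambda\le k$. Then
\begin{equation}\label{eq:dom}
P(Q(t)>j)\le U_j(k)\qquad\text{for all }t\text{ and }j\ge0.
\end{equation}
For $k<s$, this follows from the usual coupling with the stationary queue of rate $k$. For $k\ge s$, it holds because $U_j(k)\ge1$.

Add one customer at time $t$. We can couple the two systems so that the enlarged one holds $Q(u)+1$ customers until a time $\zeta$, after which the two agree. The time $\zeta$ occurs at rate $\mu_{Q(u)+1}-\mu_{Q(u)}=I(Q(u)<s)$. Because arrivals stop at $T$, $\E\zeta<\infty$. Let
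\[
\tau_j=\E\int_t^\zeta I(Q(u)=j)\,du .
\]
Then $P(Q(\zeta)=j)=\tau_j$ for $j<s$, and hence $\sum_{j<s}\tau_j=1$. If $J(\lambda)$ denotes the left side of \eqref{eq:time}, then $G_\lambda(t)=\tau_{n-1}$. The corresponding $f$ satisfies the growth condition, since the system is nonempty for at most the sum of the service times. By Lemma \ref{lem}(b) with $H=U_{n-1}$, inequality \eqref{eq:time} will follow once we show that
\begin{equation}\label{eq:key}
\tau_j\le U_j'(k)\qquad\text{for all }j\ge s-1 .
\end{equation}

During $(t,\zeta]$, the number of jumps of $Q$ from $j+1$ to $j$, less the number from $j$ to $j+1$, equals $I(Q(t)>j)-I(Q(\zeta)>j)$. The first count has mean $\mu_{j+1}\tau_{j+1}$, and the second has mean at most $k\tau_j$. Together with \eqref{eq:dom}, this gives
\[
\mu_{j+1}\tau_{j+1}+\sum_{j<i<s}\tau_i\le k\tau_j+U_j(k),\qquad j\ge0 .
\]
Differentiating \eqref{eq:bal} shows that the numbers $U_j'(k)$ satisfy the same relations with equality. The case $j=-1$ of \eqref{eq:bal} shows that $\sum_{j<s}U_j'(k)=1$. Set $d_j=\tau_j-U_j'(k)$ and $r_j=\sum_{j<i<s}d_i$. Then $r_{-1}=0$, $r_j=0$ for $j\ge s-1$, and
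\begin{equation}\label{eq:diff}
\mu_{j+1}d_{j+1}+r_j\le kd_j,\qquad j\ge0 .
\end{equation}
For $0\le j\le s-2$, this reads
\[
(j+1)(r_j-r_{j+1})+k(r_j-r_{j-1})+r_j\le0 .
\]
If $\max_j r_j$ were positive, it would be attained in this range, and the left side would be positive there. Hence all $r_j\le0$, and in particular $d_{s-1}=r_{s-2}\le0$. For $j\ge s-1$, \eqref{eq:diff} says that $sd_{j+1}\le kd_j$. Induction now yields \eqref{eq:key}, and so \eqref{eq:time} holds.

To obtain \eqref{eq:cust}, let $n\ge s$. The system starts and ends empty, so the number of arrivals that find at least $n$ customers equals the number of departures that leave at least $n$ behind. Taking expectations and using \eqref{eq:time},
\[
\int_0^T\lambda(t)P(Q(t)\ge n)\,dt=s\int_0^\infty P(Q(t)\ge n+1)\,dt\le\int_0^T\lambda(t)C(\lambda(t))\Big(\frac{\lambda(t)}s\Big)^{n-s}dt .
\]
Departures occur at rate $s$ while a customer waits, so
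\[
P(V(t)>x)=\sum_{i\ge0}e^{-sx}\frac{(sx)^i}{i!}P(Q(t)\ge s+i).
\]
Summing the previous inequality with these weights gives \eqref{eq:cust}.
\end{proof}

The left side of \eqref{eq:cust} is the expected number of customers who wait longer than $x$. For a periodic rate below $s$, take $x=0$, divide by $\int_0^T\lambda$, and let $T\to\infty$. This gives the inequality observed by \cite{gk}: the long-run fraction of customers delayed is at most its PSA.

Random rates are covered by conditioning. Let $(\lambda(t):t\in\mathbb R)$ be a bounded, measurable, stationary process, and let the arrivals be Poisson given $\lambda$. Then $Q(t)$ is distributed as the content at time $0$ of a system started empty at time $-t$. As in \cite{loynes}, this increases with $t$ to a limit $Q(\infty)\le\infty$. For nondecreasing $\phi\ge0$, we therefore have
\begin{equation}\label{eq:ces}
\E\phi(Q(\infty))=\lim_{T\to\infty}\frac1T\int_0^T\E\phi(Q(t))\,dt .
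\end{equation}
Thus Theorem \ref{thm:mms} gives $P(Q(\infty)\ge n)\le\E[C(\lambda(0))(\lambda(0)/s)^{n-s}]$ for $n\ge s$, whatever the dependence structure of $\lambda$.

The bounds are sharp. If $\lambda$ equals a constant $a\in(0,s)$ on $[0,T]$, the ratio of the two sides of each tends to one as $T\to\infty$. Some restriction on $n$ is also needed. When $s=2$, we have $\int_0^\infty[P(Q(t)\ge1)+P(Q(t)\ge2)]\,dt=\int_0^T\lambda(t)\,dt$ and $U_0(a)+U_1(a)=a$, so the PSA is a \emph{lower} bound at $n=1$.

\section{A Bound for General Service Times}

Consider next a single server with independent, identically distributed service times, distributed as $S$ with $\E S=1$. Let $W(t)$ be the workload, which is also the delay of a customer arriving at $t$. Let $R,R_1,R_2,\ldots$ be independent, each with density $P(S>\cdot\,)$, and put
\[
F_j(x)=P(R_1+\cdots+R_j\le x),\qquad \Psi(a,x)=1-(1-a)\sum_{j\ge0}a^jF_j(x).
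\]
For $a<1$ and $x\ge0$, the Pollaczek--Khinchine formula states that $\Psi(a,x)$ is the probability that the stationary workload at arrival rate $a$ exceeds $x$; see \cite{asmussen}. The density of $R$ is at most one, so $F_j(x)\le x^j/j!$. The series therefore converges for all $a$, and we again use the formula unchanged in overload.

\begin{theorem}\label{thm:mg1}
Under Assumption 1, for every service time distribution with mean one and every $x\ge0$,
\begin{align*}
\int_0^\infty P(W(t)>x)\,dt&\le\int_0^T\Psi(\lambda(t),x)\,dt,\\
\int_0^T\lambda(t)P(W(t)>x)\,dt&\le\int_0^T\lambda(t)\Psi(\lambda(t),x)\,dt .
\end{align*}
\end{theorem}

\begin{proof}
Let $\psi\ge0$ be bounded and measurable, with support in some interval $[0,b]$. Put
\[
\phi(w)=\int_0^w\psi(y)\,dy,\qquad H(a)=\int_0^\infty\psi(y)\Psi(a,y)\,dy .
\]
We show that
\begin{equation}\label{eq:smooth}
\int_0^\infty\E\phi(W(t))\,dt\le\int_0^TH(\lambda(t))\,dt,\qquad
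\int_0^T\lambda(t)\E\phi(W(t))\,dt\le\int_0^T\lambda(t)H(\lambda(t))\,dt .
\end{equation}
The theorem follows on taking $\psi=\delta^{-1}I_{(x,x+\delta)}$ and letting $\delta\downarrow0$. The left sides converge monotonically, and $\Psi$ is jointly continuous on $[0,\infty)^2$.

Suppose that $\lambda\le k$. Then
\begin{equation}\label{eq:domw}
P(W(t)\le y)\ge(1-k)\sum_{i\ge0}k^iF_i(y)\qquad\text{for all }t\text{ and }y.
\end{equation}
This holds by coupling with the stationary queue if $k<1$, and trivially if $k\ge1$.

Fix $t$. For $u\ge t$, let $W^v(u)$ be the workload when the system holds $v$ units of work at time $t$, and let $\zeta_v$ be the first time that $W^v$ is zero. If $Z(u)$ is the work arriving in $(t,u]$ less $u-t$, then $W^v(u)=Z(u)+\max(v,-\inf_{[t,u]}Z)$. So $\partial W^v(u)/\partial v=I(u<\zeta_v)$ for almost every $v$, and
\begin{equation}\label{eq:layer}
\E\int_t^\infty[\phi(W^{w+y}(u))-\phi(W^w(u))]\,du=\int_w^{w+y}\nu_v(\psi)\,dv,
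\quad\text{where }\ \nu_v(\psi)=\E\int_t^{\zeta_v}\psi(W^v(u))\,du .
\end{equation}
Note that $\nu_v(1)\le v+\int_0^T\lambda<\infty$.

We bound $\nu_v$ by a level crossing argument in the manner of \cite{brill}. On $[t,\zeta_v]$, the process $\phi(W^v)$ moves from $\phi(v)$ to $0$. Between arrivals it decreases at rate $\psi(W^v)$. At an arrival that finds workload $z$, its expected increase is
\[
\E[\phi(z+S)-\phi(z)]=\E\psi(z+R)=:K\psi(z).
\]
Arrivals occur at rate at most $k$, so
\[
\nu_v(\psi)\le\int_0^v\psi(z)\,dz+k\,\nu_v(K\psi).
\]
The function $K\psi$ is again bounded, nonnegative and supported in $[0,b]$, so we may iterate. The remainder after $j$ steps is at most $k^jF_j(b)\,\nu_v(1)\sup\psi$, which tends to zero. Hence
\begin{equation}\label{eq:nu}
\nu_v(\psi)\le\sum_{j\ge0}k^j\int_0^vK^j\psi(z)\,dz=\int_0^\infty\psi(y)\sum_{j\ge0}k^j[F_j(y)-F_j(y-v)]\,dy .
\end{equation}

Let $J(\lambda)=\int_0^\infty\E\phi(W(u))\,du$. An additional arrival at $t$ raises the workload from $W(t)$ to $W(t)+S$. By \eqref{eq:layer},
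\[
G_\lambda(t)=\E\int_{W(t)}^{W(t)+S}\nu_v(\psi)\,dv=\E\,\nu_{W(t)+R}(\psi),
\]
with $R$ independent of $W(t)$. By \eqref{eq:domw},
\[
\E F_j(y-W(t)-R)\ge(1-k)\sum_{i\ge0}k^iF_{i+j+1}(y).
\]
Substituting into \eqref{eq:nu} and collecting the terms with $i+j+1=n$, we find that
\[
G_\lambda(t)\le\int_0^\infty\psi(y)\Big[\sum_{j\ge0}k^jF_j(y)-(1-k)\sum_{n\ge1}nk^{n-1}F_n(y)\Big]dy=H'(k).
\]
Lemma \ref{lem}(b) gives the first inequality in \eqref{eq:smooth}.

For the second, charge each customer $\phi$ of its delay. An additional customer at $t$ pays $\E\phi(W(t))$ on average, which is at most $H(k)$ by \eqref{eq:domw}. It raises $\phi(W(u))$ for $u>t$, and later customers arrive at rate at most $k$. Their expected charges therefore rise by at most $kG_\lambda(t)\le kH'(k)$. The total is at most the derivative of $kH(k)$, and Lemma \ref{lem}(b) applies again.
\end{proof}

For a bounded stationary rate, the argument leading to \eqref{eq:ces} now gives
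\[
P(W(\infty)>x)\le\E\,\Psi(\lambda(0),x),\qquad x\ge0 .
\]
When $\lambda<1$, integrating over $x$ recovers the bound of \cite{rolski86} on the mean workload. The distributional bound also has a reading in risk theory. By time reversal, $P(W(\infty)>x)$ is the ruin probability of an insurer with initial capital $x$ and unit premium rate, whose claims arrive with intensity $\lambda(-t)$. Among stationary claim intensities with a given marginal distribution on $[0,1)$, the one that is frozen in time thus maximizes the probability of ruin, for every $x$ and every claim size distribution.

\section{An Offered Load Refinement for Rapidly Changing Rates}

The PSA ignores the order in which the rates occur, so it cannot improve as the fluctuations speed up. The MOL approximation does improve. It replaces $\lambda(t)$ by the offered load
\[
m(t)=\int_0^te^{-(t-u)}\lambda(u)\,du ,
\]
which is the mean of the infinite-server queue with unit exponential service times; see \cite*{emw}. Note that $m'=\lambda-m$ almost everywhere. In this section, $Q$ is a birth-death process with birth rate $\lambda(t)$ and death rate $\mu_n$ in state $n$.

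\begin{assumption}
We have $\mu_0=0$ and $\mu_1>0$, and the increments $\kappa_n=\mu_{n+1}-\mu_n$ are nonincreasing and lie in $[0,1]$.
\end{assumption}

This includes the $M_t/M/s$ queue. It also includes the model in which each waiting customer abandons at a rate $\alpha\le1$, for which $\mu_n=n\wedge s+\alpha(n-s)^+$. Let $\mu_\infty=\lim_n\mu_n$. For $a<\mu_\infty$, let $Q^a$ be the stationary process with birth rate $a$. Write $\pi_j(a)=P(Q^a(0)=j)$ and $U_j(a)=P(Q^a(0)>j)$.

The usual coupling places $Q$ below $Q^k$ when $\lambda\le k$; see \cite{bj} for bounds under that hypothesis in more general models. Our next result needs only a bound on the offered load, so the arrival rate may be far above $k$ at times.

\begin{theorem}\label{thm:peak}
Suppose Assumptions 1 and 2 hold and $\sup_tm(t)<k<\mu_\infty$. Then $Q$ and $Q^k$ can be constructed on one probability space so that $Q(t)\le Q^k(t)$ for all $t\ge0$.
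\end{theorem}

\begin{proof}
We create the arrivals from a reservoir of potential customers. At time $0$ the reservoir holds a Poisson number of them with mean $k$, and more enter as a Poisson process of rate $k$. Independently of the others, each potential customer disappears at rate $1$ and joins the queue at rate
\[
c(t)=\frac{\lambda(t)}{k-m(t)} .
\]
Let $Y(t)$ be the content of the reservoir. Its mean solves $y'=k-(1+c)y$ with $y(0)=k$, and the solution is $y=k-m$. The potential customers form a Poisson process and move independently. By the marking theorem, the times at which they join the queue form a Poisson process, and its rate is $c(t)y(t)=\lambda(t)$. We use this process to feed $Q$.

The sum $Y+Q$ is unchanged when a customer joins the queue. It jumps up at rate $k$, and it jumps down at rate
\[
Y+\mu_Q\ge\mu_{Y+Q},
\]
where the inequality holds because $\kappa_n\le1$. Since $\mu_n\le n$, the Poisson distribution with mean $k$ is smaller than $\pi(k)$ in likelihood ratio. So we can arrange that $Y(0)+Q(0)=Y(0)\le Q^k(0)$.

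Give $Y$ and $Q^k$ the same upward jumps. While $Y+Q<Q^k$, let the downward jumps of $Q^k$ occur independently. While $Y+Q=Q^k$, let $Q^k$ jump down only together with $Y+Q$, doing so with probability $\mu_{Y+Q}/(Y+\mu_Q)$ at each downward jump of $Y+Q$. Then $(Y,Q)$ and $Q^k$ each have the correct transition rates, and $Q\le Y+Q\le Q^k$ at all times.
\end{proof}

Letting $k$ decrease to $m^*=\sup_tm(t)$, we obtain $P(Q(t)>j)\le U_j(m^*)$ for all $t$ and $j$, provided that $m^*<\mu_\infty$. In other words, the peak MOL value bounds the true peak of every increasing performance measure.

We turn to time averages. For a nondecreasing convex function $\phi$ on the nonnegative integers with $\phi(0)=0$, put $\Phi(a)=\E\phi(Q^a(0))$ for $a<\mu_\infty$, and $\Phi(a)=\infty$ otherwise.

\begin{theorem}\label{thm:mol}
Suppose Assumptions 1 and 2 hold. Then $\Phi$ is nondecreasing and convex, and
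\[
\int_0^T\E\phi(Q(t))\,dt\le\int_0^T\Phi(m(t))\,dt .
\]
\end{theorem}

\begin{proof}
Every such $\phi$ is a nonnegative combination of the functions $(n-\ell)^+$ with $\ell\ge0$. We may therefore take $\phi(n)=(n-\ell)^+$, so that $\Phi=\sum_{j\ge\ell}U_j$ on $[0,\mu_\infty)$. Let $J(\lambda)$ be the left side of the inequality.

We may also suppose that $m^*<\mu_\infty$. If $m^*>\mu_\infty$, the right side is infinite. If $m^*=\mu_\infty$, we apply the result to $\eta\lambda$ and let $\eta\uparrow1$.

We first express the cost of an additional customer in terms of the offered load. For a path $q$ and $u\le T$, define
\[
g_T(q,u)=\int_u^T\exp\Big(-\int_u^v\kappa_{q(z)}\,dz\Big)I(q(v)\ge\ell)\,dv,\qquad
\gamma_T(q,u)=I(q(u)\ge\ell)+(1-\kappa_{q(u)})\,g_T(q,u).
\]
A customer added at time $t$ keeps the enlarged system one above $Q$ until a time that occurs at rate $\kappa_Q$. Hence $G_\lambda(t)=\E g_T(Q,t)$. Also, $g_T-\partial g_T/\partial u=\gamma_T$ almost everywhere and $g_T(q,T)=0$, so
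\begin{equation}\label{eq:res}
g_T(q,t)=\int_t^Te^{-(u-t)}\gamma_T(q,u)\,du .
\end{equation}
Let $\lambda_0,\lambda_1$ have offered loads $m_0,m_1$, and let $Q_\theta$ be the queue with arrival rate $\lambda_\theta$. Lemma \ref{lem}(a), \eqref{eq:res} and Fubini's theorem give
\begin{equation}\label{eq:pert}
J(\lambda_1)-J(\lambda_0)=\int_0^1\!\!\int_0^T(m_1(u)-m_0(u))\,\E\gamma_T(Q_\theta,u)\,du\,d\theta .
\end{equation}
By Assumption 2, $\gamma_T(q,u)$ is nondecreasing in the path $q$ and in $T$. Let $g_\infty$ and $\gamma_\infty$ denote the limits as $T\to\infty$.

Next we show that
\begin{equation}\label{eq:stat}
\E\gamma_\infty(Q^k,u)=\Phi'(k),\qquad 0<k<\mu_\infty .
\end{equation}
By \eqref{eq:res} and stationarity, the left side equals $\E g_\infty(Q^k,0)=\sum_{j\ge\ell}\tau_j$. Here $\tau_j$ is the expected time that $Q^k$ spends in state $j$ when it is killed at rate $\kappa_{Q^k}$. These occupation times form the minimal nonnegative solution of
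\[
(k+\mu_{j+1})\tau_j=\pi_j(k)+k\tau_{j-1}+\mu_{j+1}\tau_{j+1},\qquad j\ge0,\quad\tau_{-1}=0 .
\]
Differentiating the balance equations $k(U_{j-1}-U_j)=\mu_{j+1}(U_j-U_{j+1})$, with $U_{-1}=1$, shows that $U_j'(k)$ is another nonnegative solution. So $\tau_j\le U_j'(k)$ for all $j$.

Killing is certain, since $Q^k$ is recurrent and $\kappa_0>0$. Thus $\sum_j\kappa_j\tau_j=1$. On the other hand, $\sum_j\kappa_jU_j(k)=\E\mu_{Q^k(0)}=k$, so $\sum_j\kappa_jU_j'(k)=1$ as well. (Termwise differentiation is justified because the $\pi_j$ are the terms of a convergent power series divided by its sum.) It follows that $\tau_0=U_0'(k)$, and the recursion then gives $\tau_j=U_j'(k)$ for all $j$. This proves \eqref{eq:stat}. The processes $Q^k$ can be coupled so as to increase with $k$, so \eqref{eq:stat} also shows that $\Phi'$ is nonnegative and nondecreasing.

Finally, we truncate the offered load. For $k\ge0$, define on $[0,T]$ the rate
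\[
\lambda^{(k)}=\lambda\,I(m<k)+k\,I(m\ge k).
\]
Since $(m\wedge k)'+m\wedge k=\lambda^{(k)}$ almost everywhere, its offered load on $[0,T]$ is $m\wedge k$. In particular, $\lambda^{(0)}=0$ and $\lambda^{(m^*)}=\lambda$ almost everywhere.

Take $0=k_0<k_1<\cdots<k_p=m^*$. Any convex combination of $\lambda^{(k_{i-1})}$ and $\lambda^{(k_i)}$ has offered load at most $k_i$. By Theorem \ref{thm:peak} and \eqref{eq:stat}, the corresponding queue satisfies $\E\gamma_T(Q_\theta,u)\le\Phi'(k)$ for every $k\in(k_i,\mu_\infty)$. By continuity, this also holds for $k=k_i$. Hence \eqref{eq:pert} gives
\[
J(\lambda^{(k_i)})-J(\lambda^{(k_{i-1})})\le\Phi'(k_i)\int_0^T\big(m(u)\wedge k_i-m(u)\wedge k_{i-1}\big)\,du .
\]
Summing over $i$ and refining the partition completes the proof.
\end{proof}

With $\phi(n)=(n-s)^+$, the theorem bounds the expected total time spent waiting during $[0,T]$. In the abandonment model it therefore bounds the expected number of abandonments too. There the bound is finite at every load, because $\mu_\infty=\infty$ when $\alpha>0$.

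We now return to the regime of \cite*{zhg}. Let $\lambda$ be a bounded, measurable, stationary process with mean $\lambda^*$ and autocovariance function $\rho$. Let $Q_\epsilon$ be the queue with arrival rate $\lambda(t/\epsilon)$, and put
\[
m_\epsilon=\int_0^\infty e^{-u}\lambda(-u/\epsilon)\,du .
\]

\begin{corollary}
Suppose Assumption 2 holds. Then, for every $\epsilon>0$,
\[
\E\phi(Q_\epsilon(\infty))\le\E\Phi(m_\epsilon)\le\E\Phi(\lambda(0)),
\]
and $\E\Phi(m_\epsilon)$ is nondecreasing in $\epsilon$. If $\phi$ grows at most polynomially and $\lambda\le b<\mu_\infty$, then
\begin{equation}\label{eq:fast}
\E\phi(Q_\epsilon(\infty))\le\Phi(\lambda^*)+\frac12\max_{0\le a\le b}\Phi''(a)\int_0^\infty e^{-u}\rho(u/\epsilon)\,du .
\end{equation}
\end{corollary}

\begin{proof}
The offered load at time $t$ of the system started empty is at most $\int_0^\infty e^{-u}\lambda((t-u)/\epsilon)\,du$, which is distributed as $m_\epsilon$. The first inequality follows from Theorem \ref{thm:mol} and \eqref{eq:ces}. The second follows from Jensen's inequality and stationarity.

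If $\epsilon'<\epsilon$, an exponential variable with mean $1/\epsilon'$ is distributed as the sum of one with mean $1/\epsilon$ and an independent nonnegative variable. So $m_{\epsilon'}$ is an average of time shifts of $m_\epsilon$, and Jensen's inequality gives $\E\Phi(m_{\epsilon'})\le\E\Phi(m_\epsilon)$.

Finally, $m_\epsilon$ takes values in $[0,b]$, and has mean $\lambda^*$ and variance $\int_0^\infty e^{-u}\rho(u/\epsilon)\,du$. Taylor's theorem gives \eqref{eq:fast}.
\end{proof}

If $\rho$ is integrable, the integral in \eqref{eq:fast} equals $\epsilon\sigma^2/2+o(\epsilon)$, where $\sigma^2=2\int_0^\infty\rho(u)\,du$. This is the time-average variance constant that appears in the finite-horizon corrections of \cite*{zhg}. The bound \eqref{eq:fast} holds in steady state, with finitely many servers, and at every $\epsilon$.

Unlike the PSA bound, the MOL bound does not extend to all service time distributions. Consider one server with $\E S=1$ and $\beta=\E S^2<\infty$. Let $\lambda(t)=\delta(1+\cos(\omega t+\Theta))$, with $\Theta$ uniform on $[0,2\pi]$. The light traffic expansion of \citet[Theorem 2.1 and Lemma 6.1]{shmalo} gives, as $\delta\downarrow0$,
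\[
\E W(\infty)=\frac\beta2(\delta+\delta^2)+\frac{\E(1-\cos\omega S)}{2\omega^2}\,\delta^2+O(\delta^3).
\]
Here the offered load is $m=\int_0^\infty P(S>u)\lambda(-u)\,du$, and the MOL approximation is
\[
\E\,\frac{\beta m}{2(1-m)}=\frac\beta2(\delta+\delta^2)+\frac{\beta\,|1-\E e^{i\omega S}|^2}{4\omega^2}\,\delta^2+O(\delta^3).
\]
For exponential service the two expansions agree at every frequency, so the MOL bound is exact to second order in light traffic. If $S$ has a density and $\beta<2$, the Riemann--Lebesgue lemma shows that the true workload exceeds the approximation for each large $\omega$ and all sufficiently small $\delta$. We do not know whether the offered load can replace the arrival rate in Theorem \ref{thm:mms}, nor whether the PSA bounds the delay distribution of the $M_t/G/s$ queue.

\end{document}
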